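\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\newcommand{\res}{r_{\mathrm{es}}}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Merg}{\mathcal M_{\mathrm{erg}}(f)}

\begin{document}

\title[Domination from periodic data]{An elementary proof of domination from periodic data for quasi-compact cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backes proved that a H\"older quasi-compact operator cocycle over a map with a closing property has a dominated splitting of index $k$ if its first $k+1$ periodic exponents are constant, or nearly constant, with a gap between the last two. We give a short proof based on one identity of exterior algebra, Vitali's covering lemma and a maximum principle for sequences. It uses no multiplicative ergodic theorem, no periodic approximation theorem for Lyapunov exponents and no singular value criterion for domination. The operators need not be injective, and the admissible oscillation of the periodic exponents is explicit.
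\end{abstract}

\maketitle

\section{Introduction}

Uniform hyperbolicity asks for two invariant bundles, one expanded and the other contracted. Domination asks only that one bundle grow exponentially faster than the other. Both are conditions on every orbit of a system, so it is useful to know when they can be read off from the periodic orbits.

Consider a homeomorphism $f$ whose orbit segments can be shadowed by periodic orbits, and a H\"older quasi-compact cocycle $A$ of injective operators over $f$. Suppose that the $k+1$ leading exponents of $A$ take the same values $\lambda_1\ge\dots\ge\lambda_k>\lambda_{k+1}$ on all periodic orbits, and that these values exceed the essential growth rate of $A$. Backes \cite{Bac} showed that $A$ then has a dominated splitting of index $k$, and that this remains true if the exponents oscillate slightly. Our purpose is to give a simpler proof of these two results, stated below as Theorems \ref{thm:constant} and \ref{thm:narrow}.

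The case of invertible matrices is due to DeWitt and Gogolev \cite{DG}. They start from Kalinin's uniform growth bound \cite{Kal}, which depends on Oseledets' theorem, and finish with the singular value criterion of Bochi and Gourmelon \cite{BG}. The proof in \cite{Bac}, the only one we know in Banach spaces, has the same plan and rests on three substantial results: the multiplicative ergodic theorem in Banach spaces \cite{Blu,GTQ}, the periodic approximation of exceptional Lyapunov exponents \cite{BD}, and the criterion of Blumenthal and Morris in terms of Gelfand numbers \cite{BM}. A simpler proof of periodic approximation was recently found for matrix cocycles with holonomies \cite{BLR}, but holonomies need not exist here.

We use none of these results. We work instead with the inequality
\begin{equation}\label{eq:intro}
4\|v_t\|\le \|v_{t-s}\|+\|v_{t+s}\|,\qquad v_t=A^t(x)v .
\end{equation}
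The Leibniz rule for interior products shows that, after rescaling $A$, it holds whenever volumes of a suitable dimension grow almost maximally between the times $t-s$ and $t+s$. We apply this twice. First, we close up a piece of an orbit of maximal volume growth and obtain \eqref{eq:intro} on a periodic orbit. This bounds the maximal growth by the periodic data. Second, we pass from periodic orbits to the orbits they shadow and obtain \eqref{eq:intro} everywhere, with a single $s$. This makes the spectral projections at periodic points uniformly continuous, and their extension is the splitting. Apart from textbook facts we quote only the semi-uniform subadditive ergodic theorem, which \cite{Bac} also uses. Its sole role is to restate the quasi-compactness hypothesis without measures.

Several ideas come from earlier work. The lower bound for volumes in Lemma \ref{lem:everywhere} is the shadowing argument of \cite{DG}, also followed in \cite{Bac}. Closing an orbit between two well-chosen times is the strategy of \cite{Kal,KS}; we choose the times by the covering argument behind the Hardy--Littlewood maximal inequality. That nearly multiplicative growth and a gap produce a splitting is the theme of the avalanche principle \cite{GS} and, for non-injective operators, of \cite{QTZ}. Inequality \eqref{eq:intro} is a quantitative form of the absence of bounded orbits, whose relation to hyperbolicity goes back to Sacker and Sell \cite{SaSe} and Ma\~n\'e \cite{Man}.

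A uniform gap between periodic exponents does not by itself give domination, as an example of Velozo shows \cite{Vel}. It does for matrix cocycles over subshifts of finite type that are locally constant \cite{KP} or suitably bunched \cite{Vel,Bac26}. No assumption of that kind is made here.

Section \ref{sec:statements} contains the definitions and the theorems, and Section \ref{sec:prelim} the facts we need about volumes. The theorems are proved in Section \ref{sec:proof}. Section \ref{sec:applications} records the consequence for uniform hyperbolicity.

\section{Statements}\label{sec:statements}

Throughout, $f$ is a homeomorphism of a compact metric space $(M,d)$ and $\Merg$ is its set of ergodic invariant probability measures. We write $\cB(X)$ for the bounded operators on a real or complex Banach space $X$. In the real case, spectra refer to the complexification.

\subsection{Closing property}
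The map $f$ has the \emph{closing property} if there are $c,\theta,l>0$ for which the following holds. Given $x\in M$ and $n\ge1$, there are $0\le j\le l$ and $p\in\Fix(f^{n+j})$ with
\begin{equation}\label{eq:closing}
d(f^ix,f^ip)\le c\,e^{-\theta\min\{i,n-i\}}\,d(f^nx,x),\qquad 0\le i\le n .
\end{equation}
We then say that $p$ \emph{closes} $(x,n)$. Closing $(f^{-n}x,2n)$ for large $n$ shows that periodic points are dense.

\subsection{Cocycles and dominated splittings}
A continuous map $A\colon M\to\cB(X)$ generates the cocycle $A^0(x)=\Id$, $A^n(x)=A(f^{n-1}x)\cdots A(x)$. An \emph{invariant splitting of index $k$} is a decomposition $X=\cE(x)\oplus\cF(x)$ into closed subspaces, continuous in $x$ for the gap metric, such that
\[
\dim\cE(x)=k,\qquad A(x)\cE(x)=\cE(fx),\qquad A(x)\cF(x)\subseteq\cF(fx).
\]
It is \emph{dominated} if there are $C>0$ and $\tau\in(0,1)$ with
\[
\|A^n(x)v\|\le C\tau^n\|A^n(x)u\|
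\]
for all $x\in M$, $n\ge1$ and unit vectors $u\in\cE(x)$, $v\in\cF(x)$. It is \emph{hyperbolic} if one has the stronger pair of bounds $\|A^n(x)v\|\le C\tau^n$ and $\|A^n(x)u\|\ge C^{-1}\tau^{-n}$.

\subsection{Quasi-compactness}
Let $\res(T)$ be the essential spectral radius of $T\in\cB(X)$. The points of the spectrum of modulus greater than $\res(T)$ are isolated eigenvalues of finite algebraic multiplicity, called \emph{exceptional}. If $\res(T)<1$, there is a \emph{spectral decomposition} $X=E\oplus F$ into closed invariant subspaces. Here $E$ is finite-dimensional and carries exactly the eigenvalues of modulus at least $1$, while $T|_F$ has spectral radius less than $1$ (see \cite[Chapter XIV]{HH}).

Let $\|T\|_{\ic}$ be the infimum of the $r>0$ such that finitely many balls of radius $r$ cover the image of the unit ball under $T$. This quantity is submultiplicative and continuous in $T$. For $\mu\in\Merg$ put
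\[
\kappa(\mu)=\inf_{n\ge1}\frac1n\int\log\|A^n(x)\|_{\ic}\,d\mu(x)\in[-\infty,\infty).
\]
By Kingman's theorem, this is also the $\mu$-almost sure limit of $\frac1n\log\|A^n(x)\|_{\ic}$.

\subsection{Constant and narrow periodic data}
\begin{definition}
Let $\delta\ge0$ and $\lambda_1\ge\dots\ge\lambda_{k+1}$ be real numbers. The periodic data of $A$ are \emph{$\delta$-narrow around $(\lambda_1,\dots,\lambda_{k+1})$} if, for all $n\ge1$ and $p\in\Fix(f^n)$, the operator $A^n(p)$ has at least $k+1$ exceptional eigenvalues $\gamma_1(p),\gamma_2(p),\dots$, listed with algebraic multiplicity by non-increasing modulus, and
\[
e^{n(\lambda_i-\delta)}\le|\gamma_i(p)|\le e^{n(\lambda_i+\delta)},\qquad 1\le i\le k+1 .
\]
When $\delta=0$ the data are called \emph{constant of type $(\lambda_1,\dots,\lambda_{k+1})$}.
\end{definition}

\subsection{Main results}
\begin{theorem}\label{thm:constant}
Assume that $f$ has the closing property and that $A\colon M\to\cB(X)$ is $\alpha$-H\"older. Let $1\le k<\dim X$ and
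\begin{equation}\label{eq:kappa}
\lambda_1\ge\dots\ge\lambda_k>\lambda_{k+1}>\sup_{\mu\in\Merg}\kappa(\mu).
\end{equation}
If the periodic data of $A$ are constant of type $(\lambda_1,\dots,\lambda_{k+1})$, then $A$ has a dominated splitting of index $k$.
\end{theorem}

\begin{theorem}\label{thm:narrow}
The conclusion of Theorem \ref{thm:constant} still holds if the periodic data are only $\delta$-narrow around $(\lambda_1,\dots,\lambda_{k+1})$, provided that
\begin{equation}\label{eq:delta}
0\le 8k\delta<\min\Big\{\alpha\theta,\ \frac{\lambda_k-\lambda_{k+1}}2\Big\}.
\end{equation}
\end{theorem}

These are the two main theorems of \cite{Bac}, where each $A(x)$ is also assumed injective and $\delta$ is just said to be small enough. We prove the second, which contains the first.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exterior powers}
Equip the algebraic exterior power $\bigwedge^qX$ with
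\[
\|\xi\|=\inf\Big\{\sum_i\|v_{i1}\|\cdots\|v_{iq}\| \;:\; \xi=\sum_i v_{i1}\wedge\dots\wedge v_{iq}\Big\},
\]
where the sums are finite; $\bigwedge^0X$ is the scalar field. For $\phi\in X^*$, the interior product is the linear map given by
\[
\iota_\phi(v_1\wedge\dots\wedge v_q)=\sum_{i=1}^q(-1)^{i-1}\phi(v_i)\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_q .
\]
For $w\in X$ and $\xi\in\bigwedge^qX$, the definitions give $\|w\wedge\xi\|\le\|w\|\|\xi\|$, $\|\iota_\phi\xi\|\le q\|\phi\|\|\xi\|$, and the Leibniz rule
\begin{equation}\label{eq:leibniz}
\phi(w)\,\xi=\iota_\phi(w\wedge\xi)+w\wedge\iota_\phi\xi .
\end{equation}
By the Hahn--Banach theorem, any $\xi\ne0$ is sent to a nonzero scalar by $q$ suitable interior products. Thus $\|\cdot\|$ is a norm.

An operator $T\in\cB(X)$ induces a map $\bigwedge^qT$, and we abbreviate $(\bigwedge^qT)\xi$ to $T\xi$. The operator norm of this map is
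\[
V_q(T)=\sup\{\|Tv_1\wedge\dots\wedge Tv_q\| : \|v_1\|,\dots,\|v_q\|\le1\},\qquad V_0(T)=1 .
\]
Hence $V_q$ is submultiplicative, $V_q(T)\le\|T\|V_{q-1}(T)$, and $V_q(T)\ge|\det(T|_E)|$ for every $q$-dimensional invariant subspace $E$. Changing one factor at a time shows that $T\mapsto\bigwedge^qT$ is Lipschitz on bounded sets.

\begin{lemma}\label{lem:algebra}
Let $P,Q\in\cB(X)$ and $q\ge1$.
\begin{enumerate}
\item[(a)] For every $v\in X$,
\[
V_q(QP)\|Pv\|\le(q+1)V_q(Q)V_{q+1}(P)\|v\|+qV_{q-1}(Q)V_q(P)\|QPv\| .
\]
\item[(b)] If $K>0$ and $V_q(Q)>qKV_{q-1}(Q)$, then $\|Qw\|>K\|w\|$ for all nonzero $w$ in some $q$-dimensional subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $w$, choose $\phi$ with $\|\phi\|=1$ and $\phi(w)=\|w\|$. Apply $Q$ to \eqref{eq:leibniz} and take norms:
\[
\|w\|\|Q\xi\|\le(q+1)V_q(Q)\|w\wedge\xi\|+qV_{q-1}(Q)\|\xi\|\|Qw\| .
\]
For (a), put $w=Pv$ and $\xi=P\zeta$, and take the supremum over $\|\zeta\|\le1$. For (b), choose $\xi=v_1\wedge\dots\wedge v_q$ with $\|\xi\|\le1$ and $\|Q\xi\|>qKV_{q-1}(Q)$. The $v_i$ are independent, and $w\wedge\xi=0$ for every $w$ in their span.
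\end{proof}

\subsection{Maximal volume growth}
Put $W_q(n)=\max_{x\in M}V_q(A^n(x))$. This sequence is submultiplicative, so
\begin{equation}\label{eq:beta}
\beta_q:=\lim_{n\to\infty}\frac1n\log W_q(n)=\inf_{n\ge1}\frac1n\log W_q(n)\in[-\infty,\infty).
\end{equation}
Note that $\beta_0=0$, and that $\beta_{q-1}$ is finite whenever $\beta_q$ is. Replacing $A$ by $e^{-\rho}A$ subtracts $q\rho$ from $\beta_q$, and $\rho$ from each $\lambda_i$ and $\kappa(\mu)$. It does not affect domination.

We recall the semi-uniform subadditive ergodic theorem \cite{Sch,StSt} in the version of \cite[Theorem A.3]{Mor}, with the supremum restricted to ergodic measures by the ergodic decomposition.

\begin{theorem}\label{thm:semiuniform}
If $\varphi_n\colon M\to[-\infty,\infty)$ are upper semicontinuous and $\varphi_{n+m}\le\varphi_n\circ f^m+\varphi_m$ for all $n,m\ge1$, then
\[
\lim_{n\to\infty}\frac1n\max_M\varphi_n=\sup_{\mu\in\Merg}\ \inf_{n\ge1}\frac1n\int\varphi_n\,d\mu .
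\]
\end{theorem}

\begin{lemma}\label{lem:tail}
If $\lambda>\sup_\mu\kappa(\mu)$, then $\beta_q-q\lambda\to-\infty$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:semiuniform} gives an $n$ such that $\|A^n(x)\|_{\ic}<r:=e^{\lambda n}/4$ for all $x$. Since $A^n(M)$ is compact in $\cB(X)$, there is a single finite set $Z\subset X$ such that each $A^n(x)v$ with $\|v\|\le1$ can be written as $z+w$, with $z\in Z$ and $\|w\|\le r$. Expand a wedge of $q$ such vectors into $2^q$ terms. A term with more than $\#Z$ factors from $Z$ repeats a factor, so it vanishes. Therefore $W_q(n)\le C(2r)^q$ with $C$ independent of $q$. By \eqref{eq:beta}, $n(\beta_q-q\lambda)\le\log C-q\log2$.
\end{proof}

\section{Proof of Theorems \ref{thm:constant} and \ref{thm:narrow}}\label{sec:proof}

From now on $f$ has the closing property and $A$ is $\alpha$-H\"older. All times are integers.

\subsection{Large volume growth implies convexity}
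For $s\ge1$, write
\[
D_q(x,s)=V_q\big(A^{2s}(f^{-s}x)\big).
\]
Call a point $y$ \emph{$s$-convex} if
\[
4\|A^s(f^{-s}y)v\|\le\|v\|+\|A^{2s}(f^{-s}y)v\|\qquad\text{for all }v\in X .
\]
Call $x$ and $y$ \emph{$s$-close} if $d(f^ix,f^iy)\le c(1+\diam M)e^{-\theta s}$ for all $|i|\le s$. By \eqref{eq:closing},
\begin{equation}\label{eq:close}
\text{if $p$ closes $(x,n)$ and $2s\le t\le n-2s$, then $f^tx$ and $f^tp$ are $s$-close.}
\end{equation}

\begin{lemma}\label{lem:convex}
Let $q\ge1$ and let $\sigma$ be a real number with
\begin{equation}\label{eq:sigma}
\sigma>\beta_q+\max\{\beta_{q-1},\ \beta_{q+1},\ \beta_q-\alpha\theta\}.
\end{equation}
For every large enough $s$, the following holds for all $x,y\in M$: if $D_q(x,s)\ge e^{\sigma s}$ and $y$ is $s$-close to $x$, then $y$ is $s$-convex.
\end{lemma}

\begin{proof}
Choose a real $b>\beta_q$ with $2b-\alpha\theta<\sigma$. The cocycle $B=\bigwedge^qA$ is $\alpha$-H\"older, and $\|B^n\|=O(e^{bn})$ uniformly on $M$. With $x'=f^{-s}x$ and $y'=f^{-s}y$,
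\[
B^{2s}(x')-B^{2s}(y')=\sum_{i=0}^{2s-1}B^{2s-1-i}(f^{i+1}x')\big[B(f^ix')-B(f^iy')\big]B^i(y').
\]
This has norm $O(se^{(2b-\alpha\theta)s})=o(e^{\sigma s})$, so $D_q(y,s)\ge\frac12e^{\sigma s}$ for large $s$. Now apply Lemma \ref{lem:algebra}(a) to $P=A^s(y')$ and $Q=A^s(y)$. The coefficient on the left is $D_q(y,s)$. Those on the right are at most $(q+1)W_q(s)W_{q\pm1}(s)$, which is $o(e^{\sigma s})$ by \eqref{eq:sigma}.
\end{proof}

\subsection{The periodic data bound the volume growth}
The next proposition makes no assumption on spectra.

\begin{proposition}\label{prop:periodic}
If $q\ge1$ and $\beta_q>\max\{\beta_{q-1},\beta_{q+1}\}$, then there is a periodic point $p$ whose stable space $S(p)=\{v\in X: A^t(p)v\to0\text{ as }t\to\infty\}$ has codimension at least $q$.
\end{proposition}

\begin{proof}
Write $\beta=\beta_q$. Take $\omega>0$ so small that $\sigma=2\beta-\omega$ satisfies \eqref{eq:sigma}. Put $\varepsilon=\omega/100$, and take $C\ge1$ with $W_q(n)\le Ce^{(\beta+\varepsilon)n}$ for all $n\ge0$. Fix $m\ge l$ such that $C\le e^{2\varepsilon m}$ and Lemma \ref{lem:convex} applies to all $s\ge m$. Let $K=\max_{0\le t<m}W_1(t)$. Since $\sigma>2\beta_{q-1}$, we can fix $r\ge2m$ with
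\begin{equation}\label{eq:r}
\tfrac12e^{\sigma r}>qKW_{q-1}(2r).
\end{equation}
By uniform continuity there is $\eta>0$ such that $d(z,p)\le c\eta$ implies
\begin{gather}
f^uz\text{ and }f^up\text{ are $m$-close for all }|u|\le3m,\label{eq:eta1}\\
|V_q(A^{2r}(z))-V_q(A^{2r}(p))|\le\tfrac12e^{\sigma r}.\label{eq:eta2}
\end{gather}

\smallskip
\emph{Step 1: an orbit of maximal growth has many good times.}
Let $N$ be large. By \eqref{eq:beta} there is $x$ with $V_q(A^N(x))\ge e^{\beta N}$. A \emph{window} is an interval $[t-s,t+s]\subseteq[0,N]$ with $s\ge m$. It is \emph{bad} if $D_q(f^tx,s)<e^{\sigma s}$. A time in $[0,N]$ is \emph{good} if it lies in the triple $[t-3s,t+3s]$ of no bad window.

Apply Vitali's covering lemma to the triples of the bad windows. It yields disjoint bad windows $[t_i-s_i,t_i+s_i]$, $1\le i\le h$, such that the intervals $[t_i-9s_i,t_i+9s_i]$ cover all times that are not good. Put $L=\sum s_i\ge hm$, so that $C^h\le e^{2\varepsilon L}$. Cutting $[0,N]$ into these windows and the $h+1$ remaining intervals, we get
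\[
e^{\beta N}\le e^{\sigma L}\,C^{h+1}e^{(\beta+\varepsilon)(N-2L)}\le Ce^{(\beta+\varepsilon)N-\omega L}.
\]
Thus $L\le N/100+\omega^{-1}\log C$, and for large $N$ at most $19L\le N/2$ times are not good. Since $M$ is covered by finitely many sets of diameter less than $\eta$, for large $N$ there are good times $a<b$ in $[2r,N-2r]$ with $d(f^ax,f^bx)<\eta$. Put $z=f^ax$ and $n=b-a$, and let $p\in\Fix(f^{n+j})$ close $(z,n)$. Then $d(z,p)\le c\eta$.

\smallskip
\emph{Step 2: for each $t\ge m$, the point $f^tp$ is $s$-convex for some $s\in[m,t]$.}
Let $u$ be the least integer $\ge-3m$ that is congruent to $t$ modulo $n+j$. Then $f^up=f^tp$ and $u\le t$. Also $u\le n-2m$, because $j\le m$. Set
\[
s=m\quad\text{if }u<2m,\qquad\quad s=\big\lfloor\tfrac12\min\{u,n-u\}\big\rfloor\quad\text{if }u\ge2m .
\]
In both cases $m\le s\le t$, and $[a+u-s,a+u+s]$ is a window whose triple contains $a$ or $b$. So this window is not bad, that is, $D_q(f^uz,s)\ge e^{\sigma s}$. The points $f^uz$ and $f^up$ are $s$-close, by \eqref{eq:eta1} in the first case and by \eqref{eq:close} in the second. Lemma \ref{lem:convex} gives the claim.

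\smallskip
\emph{Step 3: the maximum principle.}
Let $0\ne v\in S(p)$. The sequence $y_t=\|A^t(p)v\|$, $t\ge0$, attains a positive maximum. By Step 2, each $t\ge m$ satisfies $4y_t\le y_{t-s}+y_{t+s}$ for some $s\le t$, so the maximum is attained at a time $t<m$. In particular,
\[
\|A^{2r}(p)v\|\le K\|v\|\qquad\text{for all }v\in S(p).
\]
On the other hand, $a$ is good, so the window $[a,a+2r]$ is not bad and $V_q(A^{2r}(z))\ge e^{\sigma r}$. By \eqref{eq:eta2} and \eqref{eq:r}, Lemma \ref{lem:algebra}(b) applies to $Q=A^{2r}(p)$. The $q$-dimensional subspace that it provides meets $S(p)$ only at $0$.
\end{proof}

For the rest of the section, assume \eqref{eq:kappa} and that the periodic data are $\delta$-narrow around $(\lambda_1,\dots,\lambda_{k+1})$.

\begin{corollary}\label{cor:upper}
We have $\beta_q\le\beta_{q-1}+\lambda_q+\delta$ for $1\le q\le k+1$.
\end{corollary}

\begin{proof}
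Put $\lambda_q=\lambda_{k+1}$ for $q>k+1$, and suppose that the inequality fails for some $q\ge1$. Then $\beta_q$ and $\beta_{q-1}$ are finite. We claim that it also fails for $q+1$. If not, there is $\rho$ with
\[
\beta_{q+1}-\beta_q\le\lambda_{q+1}+\delta\le\lambda_q+\delta<\rho<\beta_q-\beta_{q-1},
\]
and then $e^{-\rho}A$ satisfies the hypothesis of Proposition \ref{prop:periodic}. But for every $p\in\Fix(f^n)$, narrowness shows that $e^{-\rho n}A^n(p)$ has essential spectral radius less than $1$ and fewer than $q$ eigenvalues of modulus at least $1$. By the spectral decomposition, the stable space of $e^{-\rho}A$ at $p$ has codimension less than $q$. This contradiction proves the claim.

By induction, $\beta_i-\beta_{i-1}>\lambda_{k+1}$ for all $i\ge q$. This contradicts Lemma \ref{lem:tail} with $\lambda=\lambda_{k+1}$.
\end{proof}

\subsection{Construction of the splitting}
Suppose for now that
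\begin{equation}\label{eq:normal}
8k\delta<g:=\min\{\alpha\theta,\ \lambda_k+\delta,\ -\lambda_{k+1}-\delta\};
\end{equation}
this will be arranged by rescaling. Then $|\gamma_k(p)|>1>|\gamma_{k+1}(p)|$ for every $p\in\Fix(f^n)$. So the spectral decomposition $X=\cE(p)\oplus\cF(p)$ of $A^n(p)$ has $\dim\cE(p)=k$. It does not depend on the choice of the period $n$.

\begin{lemma}\label{lem:everywhere}
Under \eqref{eq:normal}, there is $m\ge1$ such that every point of $M$ is $m$-convex.
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_{i=1}^k(\lambda_i+\delta)$. Corollary \ref{cor:upper} gives $\beta_k\le\Lambda$ and $\beta_{k\pm1}\le\Lambda-g$. Choose $\sigma$ with $2\Lambda-g<\sigma<2\Lambda-8k\delta$. It satisfies \eqref{eq:sigma} for $q=k$.

Given $y\in M$ and $s\ge1$, close $(f^{-2s}y,4s)$. By \eqref{eq:close}, the resulting orbit contains a point $p\in\Fix(f^{4s+j})$, $0\le j\le l$, that is $s$-close to $y$. Taking the determinant on $\cE(f^{-s}p)$, we find
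\[
e^{(\Lambda-2k\delta)(4s+j)}\le V_k\big(A^{4s+j}(f^{-s}p)\big)\le W_k(2s+j)\,D_k(p,s).
\]
Hence $\log D_k(p,s)\ge(2\Lambda-8k\delta)s-o(s)$, uniformly in $y$. For large $s$ this exceeds $\sigma s$, and Lemma \ref{lem:convex} shows that every $y$ is $s$-convex.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Under \eqref{eq:normal}, $A$ has a hyperbolic splitting of index $k$.
\end{proposition}

\begin{proof}
For $p\in\Fix(f^n)$, let $\Pi_p$ be the projection onto $\cE(p)$ along $\cF(p)$. The operator $A(p)$ intertwines $A^n(p)$ with $A^n(fp)$, and hence also their spectral projections:
\begin{equation}\label{eq:equivariance}
A(p)\Pi_p=\Pi_{fp}A(p).
\end{equation}
It maps $\cE(p)$ bijectively onto $\cE(fp)$, because $A^n(p)$ is invertible on $\cE(p)$. Forward orbits in $\cF$ and backward orbits in $\cE$ tend to zero.

Take $m$ from Lemma \ref{lem:everywhere}, and let $y_0,y_1,\dots$ be the norms along one of these orbits, sampled every $m$ steps. Then $y_i\to0$ and $4y_i\le y_{i-1}+y_{i+1}$ for $i\ge1$. So $y_0$ is the maximum of the sequence, and $4y_1\le2y_0$. For all periodic $p$ we thus have
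\begin{equation}\label{eq:rates}
\|A^m(p)v\|\le\tfrac12\|v\|\ \text{ on }\cF(p),\qquad \|A^m(p)u\|\ge2\|u\|\ \text{ on }\cE(p).
\end{equation}
For any $v\in X$ it follows that
\[
2\|\Pi_pv\|\le\|A^m(p)\Pi_pv\|\le W_1(m)\|v\|+\tfrac12\big(\|v\|+\|\Pi_pv\|\big).
\]
Hence $\|\Pi_p\|$ and $\|\Id-\Pi_p\|$ are bounded by a constant $K$ independent of $p$.

We show next that $p\mapsto\Pi_p$ is uniformly continuous. Fix $i\ge1$ and put $t=im$. If the distance between the periodic points $p,p'$ is small enough in terms of $i$, then
\[
\|A^t(p)-A^t(p')\|\le1\quad\text{and}\quad\|A^t(f^{-t}p)-A^t(f^{-t}p')\|\le1 .
\]
For $v\in\cF(p')$, \eqref{eq:equivariance} and \eqref{eq:rates} give
\[
2^i\|\Pi_pv\|\le\|\Pi_{f^tp}A^t(p)v\|\le K\big(\|A^t(p')v\|+\|v\|\big)\le2K\|v\| .
\]
For $u\in\cE(p')$, write $u=A^t(f^{-t}p')w$ with $\|w\|\le2^{-i}\|u\|$. Then
\[
\|(\Id-\Pi_p)u\|\le\|A^t(f^{-t}p)(\Id-\Pi_{f^{-t}p})w\|+K\|w\|\le2K\,2^{-i}\|u\| .
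\]
Since $\Pi_p-\Pi_{p'}=\Pi_p(\Id-\Pi_{p'})-(\Id-\Pi_p)\Pi_{p'}$, we obtain $\|\Pi_p-\Pi_{p'}\|\le4K^22^{-i}$, as required.

Periodic points are dense, so $\Pi$ extends to a norm-continuous family of projections $(\Pi_x)_{x\in M}$. They all have rank $k$, because projections at distance less than $1$ have equal rank. Their ranges $\cE(x)$ and kernels $\cF(x)$ vary continuously, and \eqref{eq:equivariance} and \eqref{eq:rates} extend to all $x$ by continuity. In particular $A(x)$ is injective on $\cE(x)$, so $A(x)\cE(x)=\cE(fx)$. Finally, let $H=\max_{0\le t\le m}W_1(t)$ and $im\le n<(i+1)m$. For $v\in\cF(x)$ and $u\in\cE(x)$,
\[
\|A^n(x)v\|\le H2^{-i}\|v\|,\qquad H\|A^n(x)u\|\ge\|A^{(i+1)m}(x)u\|\ge2^{i+1}\|u\| .
\]
The splitting is therefore hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:constant} and \ref{thm:narrow}]
Let $\rho=\frac12(\lambda_k+\lambda_{k+1})+\delta$. For the cocycle $e^{-\rho}A$ and the exponents $\lambda_i-\rho$, condition \eqref{eq:normal} is exactly \eqref{eq:delta}. By Proposition \ref{prop:hyperbolic}, $e^{-\rho}A$ has a hyperbolic splitting of index $k$. This is a dominated splitting for $A$.
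\end{proof}

\section{Applications}\label{sec:applications}

When the gap contains zero no rescaling is needed. The hyperbolicity criterion that \cite{Bac} deduces from domination is then obtained directly, for narrow as well as constant data.

\begin{corollary}
Let $f$ have the closing property, and let $A\colon M\to\cB(X)$ be $\alpha$-H\"older with $\delta$-narrow periodic data around $(\lambda_1,\dots,\lambda_{k+1})$. Assume \eqref{eq:kappa} and
\[
0\le9k\delta<\min\{\alpha\theta,\ \lambda_k,\ -\lambda_{k+1}\}.
\]
Then $A$ has a hyperbolic splitting of index $k$. For constant periodic data, the displayed condition is just $\lambda_k>0>\lambda_{k+1}$.
\end{corollary}

\begin{proof}
The displayed condition implies \eqref{eq:normal}, so Proposition \ref{prop:hyperbolic} applies.
\end{proof}

\end{document}
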